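# Fixed points of functors on qcb₀ spaces: beyond strict positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Køber proved that every strictly positive operation on qcb₀ spaces has a canonical fixed point. We show that this fixed point is an initial algebra, and that every positive operation has an initial algebra and a final coalgebra. We then remove all syntactic hypotheses. Every endofunctor of qcb₀ spaces is automatically continuous on hom-spaces, and every endofunctor preserving embeddings and Hausdorffness has an initial algebra and a final coalgebra. Preserving injections instead of embeddings is not enough: we construct such a functor with no fixed point. As a by-product, countably based Scott domains with strict maps are algebraically compact with respect to *all* endofunctors.

## 1. Introduction

Let **Q** be the category of qcb₀ spaces (T₀ quotients of countably based spaces) and continuous maps. Let **H** be its full subcategory of Hausdorff spaces. An *embedding* is an injection $m$ such that $x_n\to x$ if and only if $m(x_n)\to m(x)$. Køber calls these sequential embeddings. We work in ZFC and write $\mathfrak c=2^{\aleph_0}$.

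### Previous results

Køber [12, §3] considers operations $\Gamma$ built from constants, the identity, $+$, $\times$ and $(-)^B$. He constructs a space $X\cong\Gamma(X)$ that is independent of the representations chosen for the parameters. He leaves open whether $X$ is a least fixed point, that is, an initial algebra. He also proposes the extension to general positive operations.

The other general fixed point theorems I know of restrict the objects, the functors, or both.

- Locally continuous functors on domains have canonical fixed points (Smyth and Plotkin [16], Freyd [8]). Battenfeld, Schröder and Simpson solve recursive equations for topological domains, and Battenfeld constructs free algebras in qcb spaces [4, 5].
- For partial equivalence relations there are fixed point theorems for *realizable* functors, whose action on all morphisms is given by one realizer [9, 10, 11, 17]. Pradic and Price [13] treat fibred polynomial functors on containers, with applications to represented spaces.
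- Every endofunctor of the category of countable sets has an initial algebra (Trnková), but need not have a final coalgebra. Adámek [2] gives this history and proves existence theorems for other categories of bounded cardinality.

Freyd calls a category *algebraically compact* if every endofunctor has an initial algebra whose inverse is a final coalgebra. Barr [3] notes that Freyd exhibits no non-trivial example. The examples I know of all restrict the class of functors.

### Results

Consider expressions
$$E::=X\mid A\mid E+E\mid E\times E\mid E\Rightarrow E\mid \mu X.E\mid \nu X.E,$$
where $X$ ranges over variables and $A$ over qcb₀ spaces. An occurrence of a variable is *positive* if it lies on the left of an even number of arrows. Bound variables must occur only positively in their scope.

**Theorem A.**
1. Every expression whose only free variable occurs positively defines an endofunctor of **Q** that has an initial algebra and a final coalgebra. The binders $\mu$ and $\nu$ denote initial algebras and final coalgebras in **Q**.
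2. For strictly positive $\Gamma$, Køber's fixed point is the initial $\Gamma$-algebra in **Q**. It embeds in every fixed point of $\Gamma$.

This settles both of Køber's questions. The next theorem has no hypothesis of definability, realizability or continuity. Two points of $F$-coalgebras have the same *behaviour* if some pair of homomorphisms into a common coalgebra identifies them.

**Theorem B.** Let $F$ be any endofunctor of **Q** or **H** that preserves embeddings.
1. If $t:FT\to T$ is an embedding, in particular an isomorphism, then some subspace of $T$ is an initial $F$-algebra.
2. $F$ has a final coalgebra if and only if it has at most $\mathfrak c$ behaviours.
3. If $F$ preserves Hausdorffness, which is automatic on **H**, then $F$ has an initial algebra and a final coalgebra. The canonical map between them is an embedding.

**Theorem C.** Every functor $F:\mathbf Q\to\mathbf Q$ or $F:\mathbf H\to\mathbf H$ is continuous on hom-spaces. Every endofunctor of the category $\omega\mathbf{Dom}_\bot$ of countably based Scott domains and strict continuous maps is locally continuous. Consequently $\omega\mathbf{Dom}_\bot$ is algebraically compact, with no restriction on the functors.

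**Theorem D.** There is an endofunctor $F$ of **Q**, preserving injections and Hausdorffness, such that $FZ$ is never a retract of $Z$. In particular, $F$ has no fixed point in **Q** or **H**.

Theorem A(1) combines the known impredicative construction of fixed points [10, 11] with Schröder's reflection onto admissible representations [15]. I claim no new method for that part. To my knowledge, Theorems A(2), B, C and D are new. I do not know whether an embedding-preserving endofunctor of **Q** can have more than $\mathfrak c$ behaviours.

## 2. Preliminaries

Write $\mathbb B=\mathbb N^{\mathbb N}$ and $K=2^{\mathbb N}$. Let $\mathbb N_\infty$ be the one-point compactification of $\mathbb N$. We use the following standard facts [5, 7, 14, 15].

**(F1)** Every $X\in\mathbf Q$ is sequential and has an *admissible representation*. This is a quotient map $\delta:A\to X$, with $A\subseteq\mathbb B$, through which every continuous map from a subspace of $\mathbb B$ to $X$ lifts continuously. Elements of $\delta^{-1}(x)$ are *names* of $x$. In particular, convergent sequences lift together with their limits, and $X$ has at most $\mathfrak c$ points and at most $\mathfrak c$ open sets.

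**(F2)** **Q** is cartesian closed and has countable sums and products. Convergence in products is coordinatewise. In $Y^X$, we have $f_n\to f$ if and only if $f_n(x_n)\to f(x)$ whenever $x_n\to x$. Every subset of $X\in\mathbf Q$, with the sequentialisation of the subspace topology, is in **Q**, and its inclusion is an embedding. Subspaces of qcb₀ spaces are always understood in this sense. These constructions preserve Hausdorffness.

**(F3)** There is a partial continuous application $(s,t)\mapsto s\cdot t$ on $\mathbb B$ such that every partial continuous self-map of $\mathbb B$ is extended by some $s\cdot(-)$. For each partial continuous $g(s,t)$ there is a total continuous map $s\mapsto\lambda t.g(s,t)$ with $(\lambda t.g(s,t))\cdot t=g(s,t)$ on the domain of $g$.

From now on, $\mathcal C$ denotes either **Q** or **H**. Every diagram in $\mathcal C$ with countably many objects, and any number of arrows, has a colimit. It is the T₀ or Hausdorff reflection of the topological colimit, and it is qcb because both reflections are quotient maps. The colimit cocone is jointly surjective. The forgetful functor from coalgebras creates these colimits.

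**Lemma 2.1.** Let $P$ be an uncountable set and $u:P\to X$ any function, where $X\in\mathbf Q$. Then there are $p\in P$ and $p_n\in P\setminus\{p\}$ with $u(p_n)\to u(p)$.

*Proof.* Choose a name $t_p$ of each $u(p)$. If the conclusion fails, each $t_p$ has a basic neighbourhood containing no $t_q$ with $q\ne p$. This gives an injection of $P$ into a countable base of $\mathbb B$. ∎

## 3. Automatic continuity

Say that a subcategory $\mathcal D\subseteq\mathbf Q$, not necessarily full, *has Cantor powers* if the following hold for all $X,Y\in\mathcal D$:

- $Y^K$ and all evaluations $\mathrm{ev}_p:Y^K\to Y$ belong to $\mathcal D$;
- a continuous $g:X\to Y^K$ belongs to $\mathcal D$ whenever every $\mathrm{ev}_p\circ g$ does.

Regard $\mathcal D(X,Y)$ as a subspace of $Y^X$. The next argument is a topological counterpart of the counting arguments of Trnková and Adámek (see [2]).

**Theorem 3.1.** If $\mathcal D$ has Cantor powers, every functor $\mathcal D\to\mathbf Q$ or $\mathcal D^{op}\to\mathbf Q$ is continuous on hom-spaces. The same holds for functors of finitely many variables of either variance.

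*Proof.* Let $F$ be covariant, and let $f_n\to f_\infty$ in $\mathcal D(X,Y)$. Apply Lemma 2.1 to
$$K\longrightarrow K\times (FY)^{F(Y^K)},\qquad p\mapsto(p,F\mathrm{ev}_p).$$
We obtain $p_n\to p$ with $p_n\neq p$ and $F\mathrm{ev}_{p_n}\to F\mathrm{ev}_p$.

Let $\Delta(q)\in\mathbb N_\infty$ be the length of the longest common prefix of $q$ and $p$. Passing to a subsequence of $(p_n)$, assume that $\Delta(p_n)$ is strictly increasing. Put
$$\theta(q)=|\{n:\Delta(p_n)<\Delta(q)\}|.$$
Then $\theta:K\to\mathbb N_\infty$ is continuous, $\theta(p_n)=n$ and $\theta(p)=\infty$.

The map $g:X\to Y^K$ given by $g(x)(q)=f_{\theta(q)}(x)$ is continuous and belongs to $\mathcal D$. Hence
$$Ff_n=F\mathrm{ev}_{p_n}\circ Fg\ \longrightarrow\ F\mathrm{ev}_p\circ Fg=Ff_\infty .$$

For contravariant $F$, use $F(Y^K)^{FY}$ and reverse the compositions. In several variables, $F(f_1,\dots,f_k)$ is a composite of maps that each depend on one $f_i$, and composition is continuous. ∎

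*Proof of Theorem C.* Both **Q** and **H** have Cantor powers by (F2).

Give Scott domains their Scott topology. If $Y$ is a countably based Scott domain, so is the pointwise ordered set of continuous maps $K\to Y$. Its compact elements are the locally constant maps with compact values. Its Scott topology is the compact-open topology, so it is the exponential $Y^K$. Evaluations are strict, and strictness of a map into $Y^K$ is checked pointwise. Thus $\omega\mathbf{Dom}_\bot$ has Cantor powers.

For countably based Scott domains, the exponential in **Q** is the usual function domain with its Scott topology [5]. The strict maps form a retract of it. So Theorem 3.1 says that every endofunctor of $\omega\mathbf{Dom}_\bot$ is Scott continuous on hom-sets, that is, locally continuous.

Every locally continuous endofunctor of this category has an initial algebra whose inverse is a final coalgebra [16; 8; 1, §5.3]. Its carrier is the bilimit of an $\omega$-chain, and so is again a countably based Scott domain. ∎

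We will use Theorem C in the following form. For $P,X\in\mathcal C$ and $q\in P$, let $i_q:X\to P\times X$ send $x$ to $(q,x)$. For every endofunctor $F$ of $\mathcal C$,
$$P\times FX\to F(P\times X),\qquad (q,u)\mapsto Fi_q(u)\quad\text{is continuous.}\tag{1}$$

## 4. Initial algebras inside fixed points

*Proof of Theorem B(1).* For a subspace $S\subseteq T$, let $t_S:FS\to T$ be the composite of $F(S\hookrightarrow T)$ and $t$. It is an embedding, so it is a homeomorphism onto its image $\Phi(S)$. The operator $\Phi$ is monotone. Put
$$I_\alpha=\bigcup_{\beta<\alpha}\Phi(I_\beta).$$
Then $I_0=\emptyset$ and $I_{\alpha+1}=\Phi(I_\alpha)$, and we have unions at limits. The chain stabilises at a subspace $I$, and $t_I:FI\to I$ is an isomorphism.

Let $a:FA\to A$ be an algebra. We construct continuous maps $h_\alpha:I_\alpha\to A$, each extending the earlier ones, such that
$$h_{\alpha+1}\circ t_{I_\alpha}=a\circ Fh_\alpha.\tag{2}$$
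Start with the empty map. At a successor, (2) defines a continuous $h_{\alpha+1}$. It extends $h_\alpha$: if $x=t_{I_\beta}(u)$ with $\beta<\alpha$, then
$$h_{\alpha+1}(x)=a(Fh_\beta(u))=h_{\beta+1}(x)=h_\alpha(x).$$

At a limit $\lambda$, let $h=\bigcup_{\alpha<\lambda}h_\alpha$. Continuity needs proof, because $I_\lambda$ need not carry the colimit topology. We show by induction on $\beta<\lambda$:

> $(*_\beta)$ If $x_n\to x$ in $I_\lambda$ and $x\in I_\beta$, then $h(x_n)\to h(x)$.

The zero and limit cases are trivial. Assume $(*_\beta)$, and let $x_n\to x_\infty$ in $I_\lambda$ with $x_\infty\in I_{\beta+1}$. For $n\in\mathbb N_\infty$, write $x_n=t_{I_{\alpha_n}}(u_n)$, where $\alpha_n<\lambda$ and $\alpha_\infty=\beta$. Consider the subspace
$$W=\{(n,y)\in\mathbb N_\infty\times T: y\in I_{\alpha_n}\}.$$
Let $m$ be its inclusion, and let $j_n:I_{\alpha_n}\to W$ send $y$ to $(n,y)$.

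The map $g:W\to A$ given by $g(n,y)=h(y)$ is sequentially continuous. At points with $n$ finite, this follows from continuity of $h_{\alpha_n}$. At points with $n=\infty$, it follows from $(*_\beta)$.

Let $v_n\in FT$ be the image of $u_n$. Since $t(v_n)=x_n$ and $t$ is an embedding, $v_n\to v_\infty$. By (1),
$$Fm(Fj_n(u_n))=Fi_n(v_n)\ \longrightarrow\ Fi_\infty(v_\infty)=Fm(Fj_\infty(u_\infty)).$$
Since $Fm$ is an embedding, $Fj_n(u_n)\to Fj_\infty(u_\infty)$. Now apply $a\circ Fg$. As $gj_n=h_{\alpha_n}$, equation (2) gives $h(x_n)\to h(x_\infty)$. This proves $(*_{\beta+1})$, so $h_\lambda=h$ is continuous.

Once the chain has stabilised, (2) gives a homomorphism $I\to A$. The restrictions of any homomorphism satisfy (2), so it is unique by induction. ∎

*Proof of Theorem A(2).* By (F2) and structural induction, a strictly positive $\Gamma$ is a functor that preserves embeddings. For $S\subseteq X$, let $\Gamma[S]$ be the image of $\Gamma S$ in $\Gamma X$. This image is computed componentwise for sums and products. For $\Gamma=\Gamma_1^B$, it consists of the continuous maps $B\to\Gamma_1X$ with values in $\Gamma_1[S]$.

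Køber [12, §§2.3, 2.5, 3] represents $\Gamma$ by a functor $\mathbf F$ on domains with partial equivalence relations. He forms a chain in which $\mathcal D_0$ has no total elements and $\mathcal D_{\alpha+1}=\mathbf F(\mathcal D_\alpha)$. At a limit stage, every total element is equivalent to one from an earlier stage. His space $X$ is the quotient of a stage $\mathcal D_\gamma$ at which the chain stabilises. The isomorphism $t:\Gamma X\to X$ is induced by $\mathbf F(\mathcal D_\gamma)\cong\mathcal D_\gamma$.

Let $S_\alpha\subseteq X$ be the set of points represented at stage $\alpha$. By structural induction, every total element of $\mathbf F(\mathcal D_\alpha)$ represents a point of $\Gamma[S_\alpha]$. Thus $S_{\alpha+1}\subseteq t(\Gamma[S_\alpha])=\Phi(S_\alpha)$, in the notation of the preceding proof. By induction $S_\alpha\subseteq I_\alpha$, so $I=X$ and $X$ is initial. By Theorem B(1), it embeds in every fixed point. ∎

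## 5. Final coalgebras

Fix an endofunctor $F$ of $\mathcal C$. In this section we only need $F$ to send embeddings with closed image to embeddings.

The category $\mathcal C$ lacks uncountable sums. The next two lemmas provide a substitute.

**Lemma 5.1.** Let $P\subseteq\mathbb B$, and let $X_p\in\mathcal C$ for $p\in P$. There are $W\in\mathcal C$, a continuous $\pi:W\to P$, and embeddings $j_p:X_p\to W$ with image $\pi^{-1}(p)$.

*Proof.* Choose admissible representations $\delta_p:A_p\to X_p$, and put
$$A=\{(p,t):t\in A_p\}\subseteq P\times\mathbb B.$$
Give the disjoint union $W$ of the sets $X_p$ the quotient topology induced by $(p,t)\mapsto\delta_p(t)$. The projection $\pi$ is continuous, so its fibres are closed. A quotient map restricts to a quotient map over a closed set. Hence the fibre over $p$ is homeomorphic to $X_p$. It follows that $W$ is T₀.

If $\mathcal C=\mathbf H$, first modify $A$ as follows. For each $p$, choose disjoint open sets $U_{p,k},V_{p,k}\subseteq X_p$ for $k\in\mathbb N$, such that any two distinct points are separated by one of these pairs. This is possible because $\{(t,t'):\delta_pt\ne\delta_pt'\}$ is Lindelöf. Add the countably many sets
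$$\{(p,t):\delta_pt\in U_{p,k}\},\qquad \{(p,t):\delta_pt\in V_{p,k}\}$$
to the topology of $A$. Then $A$ remains countably based, and the topology of each $A_p$ is unchanged. In the resulting quotient $W$, the disjoint sets $\bigcup_pU_{p,k}$ and $\bigcup_pV_{p,k}$ are open. Together with $\pi$, they show that $W$ is Hausdorff. ∎

**Lemma 5.2.** Any family of at most $\mathfrak c$ coalgebras admits homomorphisms into a common coalgebra.

*Proof.* Write the family as $c_p:X_p\to FX_p$, with $p\in P\subseteq\mathbb B$. Take $W,\pi,j_p$ from Lemma 5.1. Define a function $\psi:W\to FW$ by
$$\psi(j_px)=Fj_p(c_px).$$
It is continuous on each fibre, but perhaps not on $W$.

Choose admissible representations $\delta$ of $W$ and $\rho$ of $FW$. By (F1) and (F3), for each $p$ there is $s_p\in\mathbb B$ such that
$$\rho(s_p\cdot t)=\psi(\delta t)\qquad\text{whenever }\pi(\delta t)=p.$$
We make $s_p$ part of the index. Put $P'=\{(p,s_p):p\in P\}\subseteq\mathbb B^2$ and
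$$V=\{((p,s_p),w)\in P'\times W:\pi(w)=p\}.$$
This is a closed subspace of $P'\times W$. Let $m$ be its inclusion.

The map $V\to FW$ sending $(q,w)$ to $\psi(w)$ is continuous. Indeed, suppose $((p_n,s_{p_n}),w_n)\to((p,s_p),w)$. Lift $w_n\to w$ to names $t_n\to t$. Then $s_{p_n}\cdot t_n\to s_p\cdot t$, so $\psi(w_n)\to\psi(w)$.

Let $k_p:X_p\to V$ send $x$ to $((p,s_p),j_px)$. Define $c:V\to FV$ by $c(k_px)=Fk_p(c_px)$. For $q=(p,s_p)$ we have $mk_p=i_qj_p$, and therefore
$$Fm(c(q,w))=Fi_q(\psi(w)).$$
The right side is continuous on $V$ by (1). Since $Fm$ is an embedding, $c$ is continuous. Each $k_p$ is a homomorphism by definition of $c$. ∎

Having the same behaviour is an equivalence relation, because coalgebras have pushouts. Homomorphisms preserve behaviours. Call a coalgebra *reduced* if distinct points have distinct behaviours. There is at most one homomorphism from a given coalgebra to a reduced one.

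**Lemma 5.3.** Every coalgebra has a homomorphism to a reduced coalgebra.

*Proof.* We may assume that the coalgebra $X$ is nonempty. For each pair $x,y\in X$ with the same behaviour, choose homomorphisms $f_{xy},g_{xy}:X\to Z_{xy}$ with $f_{xy}(x)=g_{xy}(y)$. There are at most $\mathfrak c$ pairs. By Lemma 5.2, we may assume that all these maps have the same codomain.

After composing with their joint coequaliser, they become a single homomorphism $X\to X_1$ that identifies every such pair. Iterate to obtain $X\to X_1\to X_2\to\cdots$. Any two points of the colimit come from a common $X_k$. If they have the same behaviour, they are identified in $X_{k+1}$. So the colimit is reduced. ∎

*Proof of Theorem B(2).* If a final coalgebra exists, behaviours correspond to its points, so there are at most $\mathfrak c$ of them.

Conversely, suppose the set $B$ of behaviours has size at most $\mathfrak c$. Call a coalgebra *full* if it is reduced and exhibits every behaviour. Lemmas 5.2 and 5.3 give a full coalgebra $S$. Identify the underlying set of every full coalgebra with $B$. Homomorphisms between full coalgebras are then the identity on $B$.

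For each open $U\subseteq S$ that fails to be open in some full coalgebra, choose such a full coalgebra $S_U$. There are at most $\mathfrak c$ such sets $U$. By Lemmas 5.2 and 5.3, some reduced coalgebra $T$ receives homomorphisms from $S$ and from all the $S_U$. It is full.

If $U$ is open in $T$, then it is open in $S$, and it would also be open in $S_U$ if that were defined. So $S_U$ is undefined, which means that $U$ is open in every full coalgebra.

Now let $X$ be any coalgebra. Choose a reduced $T'$ receiving homomorphisms from $X$ and $T$. Then $T'$ is full. The continuous bijection $T\to T'$ is open by the previous paragraph, so it is an isomorphism of coalgebras. This gives a homomorphism $X\to T$, which is unique because $T$ is reduced. ∎

**Lemma 5.4.** If $F$ preserves Hausdorffness, it has at most $\mathfrak c$ behaviours.

*Proof.* If $F1$ is empty, all coalgebras are empty. Otherwise fix $*\in F1$.

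For a coalgebra $c:X\to FX$, let $b_0:X\to1$ be the unique map, and put $b_{n+1}=Fb_n\circ c:X\to F^{n+1}1$. These maps commute with homomorphisms. The product $\prod_nF^n1$ has at most $\mathfrak c$ points. So it suffices to show that $x$ and $y$ have the same behaviour whenever $b_n(x)=b_n(y)$ for all $n$. By taking a sum, we may assume that $x$ and $y$ lie in the same coalgebra $X$.

Make $\mathbb N_\infty\times X$ a coalgebra by setting
$$c'(n+1,z)=Fi_n(cz),\qquad c'(\infty,z)=Fi_\infty(cz),\qquad c'(0,z)=Fo_z(*).$$
Here $o_z:1\to\mathbb N_\infty\times X$ picks out $(0,z)$. The map $c'$ is continuous by (1) and Theorem C. The same formulas make $\mathbb N\times X$ a coalgebra whose inclusion into $\mathbb N_\infty\times X$ is a homomorphism.

Let $D=\coprod_nF^n1$, with injections $\mathrm{in}_n$. Make $D$ a coalgebra by using $F\mathrm{in}_n$ on the summand $F^{n+1}1$ and the value $F\mathrm{in}_0(*)$ on the summand $1$. Define $g:\mathbb N\times X\to D$ by $g(n,z)=\mathrm{in}_n(b_nz)$. This is a homomorphism, since
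$$Fg(c'(n+1,z))=F\mathrm{in}_n(Fb_n(cz))=F\mathrm{in}_n(b_{n+1}z),\qquad Fg(c'(0,z))=F\mathrm{in}_0(*).$$

Form the pushout of $g$ and the inclusion, obtaining a homomorphism $r:\mathbb N_\infty\times X\to Z$. We may assume that $Z$ is Hausdorff. Indeed, if $Z\to Z'$ is the Hausdorff reflection, then $Z\to FZ\to FZ'$ factors through it because $FZ'$ is Hausdorff. This makes the reflection a homomorphism.

For finite $n$ we have $g(n,x)=g(n,y)$, so $r(n,x)=r(n,y)$. Limits in $Z$ are unique, so $r(\infty,x)=r(\infty,y)$. Thus the homomorphism $r\circ i_\infty$ identifies $x$ and $y$. ∎

*Proof of Theorem B(3).* Lemma 5.4 and Theorem B(2) give a final coalgebra. Its structure map is invertible by Lambek's lemma. Apply Theorem B(1) to the inverse. ∎

## 6. A functor without a fixed point

We construct spaces $Y_\alpha$ for $\alpha<\omega_1$ such that any qcb₀ space has only countably many of them as retracts. The functor will always add the first missing one.

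### 6.1 The test spaces

Cook [6] constructed a compact connected metric space $C$, with more than one point, all of whose continuous self-maps are constant or the identity. Choose distinct points $c_\alpha\in C$ for $\alpha<\omega_1$.

Let $Y$ be the set $(\mathbb N\times C)\cup\{\infty\}$. The point $(k,c)$ has *level* $k$, and $\infty$ has level $\infty$. Let $Y^d$ be the topological sum $(\mathbb N\times C)+\{\infty\}$. Let $Y^c$ be the one-point compactification of $\mathbb N\times C$.

Define $\sigma_\alpha:\mathbb N_\infty\to Y$ by $\sigma_\alpha(k)=(k,c_\alpha)$ and $\sigma_\alpha(\infty)=\infty$. Call its image the *$\alpha$-spine*. Let $Y_\alpha$ be $Y$ with the quotient topology from $(\mathbb N\times C)+\mathbb N_\infty$, where the second summand is mapped by $\sigma_\alpha$. This is a variant of Arens' space.

The topology of $Y_\alpha$ lies between those of $Y^c$ and $Y^d$, so $Y_\alpha\in\mathbf H$. The subset $\mathbb N\times C$ is dense in it.

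A sequence converges to $\infty$ in $Y_\alpha$ exactly when its levels tend to $\infty$ and almost all its terms lie on the $\alpha$-spine. To see that the second condition is necessary, note that the terms off the spine meet each level in a finite set. They therefore form a closed set that misses $\infty$.

We will use the following rigidity property.

> **(R)** If continuous maps $\varphi_n:\{k\}\times C\to Y_\alpha$ converge pointwise to the inclusion, then almost all of them equal the inclusion.

Indeed, for large $n$, two fixed distinct points are sent to distinct points of the clopen set $\{k\}\times C$. By connectedness, $\varphi_n$ is then a nonconstant self-map of $\{k\}\times C$, so it is the identity.

**Lemma 6.1.** For every $Z\in\mathbf Q$, the set $E(Z)=\{\alpha:Y_\alpha\text{ is a retract of }Z\}$ is countable.

*Proof.* Suppose not. For $\alpha\in E(Z)$, choose $f_\alpha:Y_\alpha\to Z$ and $r_\alpha:Z\to Y_\alpha$ with $r_\alpha f_\alpha=\mathrm{id}$. Apply Lemma 2.1 to
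$$\alpha\mapsto(f_\alpha|_{\mathbb N\times C},\,f_\alpha\sigma_\alpha)\in Z^{\mathbb N\times C}\times Z^{\mathbb N_\infty}.$$
This gives $\alpha$ and indices $\alpha_n\ne\alpha$ along which both coordinates converge. Put $g_n=r_\alpha f_{\alpha_n}$.

By (R), there are $n_0<n_1<\cdots$ such that $g_{n_k}$ is the identity on level $k$. Convergence of the second coordinate gives
$$(k,c_{\alpha_{n_k}})=g_{n_k}(\sigma_{\alpha_{n_k}}(k))\ \longrightarrow\ r_\alpha f_\alpha(\infty)=\infty\quad\text{in }Y_\alpha.$$
No term of this sequence lies on the $\alpha$-spine, a contradiction. ∎

### 6.2 Restricting convergence

**Lemma 6.2.** Let $X\in\mathbf Q$, and let $S_i\subseteq R_i\subseteq X$ for $i\in\mathbb N$. Write $x_n\rightsquigarrow x$ if $x_n\to x$ and, for each $i$ with $x\in S_i$, almost all $x_n$ lie in $R_i$. There is a finer qcb₀ topology $X^*$ on $X$ such that:

1. $x_n\rightsquigarrow x$ implies $x_n\to x$ in $X^*$;
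2. a map $f$ from $X^*$ to any space is continuous if $x_n\rightsquigarrow x$ always implies $f(x_n)\to f(x)$.

*Proof.* Let $\delta:A\to X$ be admissible. Give $\mathcal P(\mathbb N)$ the Scott topology, and consider the countably based space
$$A^*=\big\{(t,J)\in A\times\mathcal P(\mathbb N):\{i:\delta t\in S_i\}\subseteq J\subseteq\{i:\delta t\in R_i\}\big\}.$$
Let $X^*$ be its quotient under $(t,J)\mapsto\delta t$.

If $(t_n,J_n)\to(t,J)$, then $\delta t_n\rightsquigarrow\delta t$. This gives the second assertion.

Conversely, let $x_n\rightsquigarrow x$. Lift this sequence to names $t_n\to t$. Put $J_n=\{i:x_n\in R_i\}$ and $J=\{i:x\in S_i\}$. Then $(t_n,J_n)\to(t,J)$ in $A^*$, which gives the first assertion. ∎

### 6.3 Proof of Theorem D

For $0<\lambda<\omega_1$, fix a surjection $e_\lambda:\mathbb N\to\lambda$. Fix also pairwise distinct points $p_\lambda\in K$.

For $Z\in\mathbf Q$, let $X_Z$ be the set of triples $(\lambda,g,y)$ such that $0<\lambda<\omega_1$, $y\in Y$, and $g=(g_j)_{j\in\mathbb N}$ is a sequence of continuous maps $g_j:Y_{e_\lambda(j)}\to Z$. Identifying $\lambda$ with $p_\lambda$, regard $X_Z$ as a subspace of
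$$K\times (Z^{Y^d})^{\mathbb N}\times Y^c.$$

Call $(\lambda,g)$ *split* if every $g_j:Y_{e_\lambda(j)}\to Z$ has a continuous left inverse. In that case $\lambda\subseteq E(Z)$. By Lemma 6.1, only countably many $\lambda$ occur in split pairs.

Write $(\lambda_n,g^n,y_n)\rightsquigarrow(\lambda,g,y)$ if the sequence converges in $X_Z$ and the following hold:

- **(a)** if $y=\infty$, then $y_n$ lies on the $\lambda_n$-spine for almost all $n$;
- **(b)** if $(\lambda,g)$ is split, then $\lambda_n=\lambda$ for almost all $n$.

Condition (a) is given by one pair $S\subseteq R$ as in Lemma 6.2. Condition (b) is given by one pair for each $\lambda$ that occurs in a split pair. So Lemma 6.2 applies, and we set $GZ=X_Z^*$.

For a continuous $h:Z\to Z'$, define
$$Gh(\lambda,g,y)=(\lambda,(hg_j)_j,y).$$
If $(\lambda,(hg_j)_j)$ is split, then so is $(\lambda,g)$. Thus $Gh$ preserves $\rightsquigarrow$, and it is continuous by Lemma 6.2. Hence
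$$FZ=Y_0+GZ$$
defines an endofunctor of **Q**. It preserves injections. It also preserves Hausdorffness, because $GZ$ is finer than $X_Z$.

Fix $Z$, and let $\lambda$ be the least countable ordinal outside $E(Z)$. We show that $Y_\lambda$ is a retract of $FZ$. It follows that $FZ$ is not a retract of $Z$.

If $\lambda=0$, this is clear. Suppose $\lambda>0$. Since $\lambda\subseteq E(Z)$, we can choose maps $f_j:Y_{e_\lambda(j)}\to Z$ with left inverses $r_j$. The map
$$s:Y_\lambda\to GZ,\qquad s(y)=(\lambda,f,y)$$
takes convergent sequences to $\rightsquigarrow$-convergent ones, so it is continuous.

For $j,l\in\mathbb N$, let $O_{j,l}$ be the set of $g\in(Z^{Y^d})^{\mathbb N}$ for which $r_jg_j$ is the identity on level $l$. This set is open by (R). It is closed because $Y_{e_\lambda(j)}$ is Hausdorff. Put
$$\kappa(\mu,g)=\sup\big\{k\in\mathbb N: p_\mu|k=p_\lambda|k\ \text{ and }\ g\in O_{j,l}\text{ for all }j,l<k\big\}.$$
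Each condition $\kappa\ge k$ is clopen, so $\kappa$ is a continuous map into $\mathbb N_\infty$.

Suppose $\kappa(\mu,g)=\infty$. Then $\mu=\lambda$. Each $r_jg_j$ is a continuous self-map of the Hausdorff space $Y_{e_\lambda(j)}$ that fixes a dense set pointwise, so it is the identity. Thus $(\mu,g)$ is split.

Define $r:GZ\to Y_\lambda$ by
$$r(\mu,g,y)=\begin{cases}y&\text{if the level of }y\text{ is less than }\kappa(\mu,g),\\ \infty&\text{otherwise.}\end{cases}$$
Since $\kappa(\lambda,f)=\infty$, we have $rs=\mathrm{id}$.

To prove that $r$ is continuous, let $(\mu_n,g^n,y_n)\rightsquigarrow(\mu,g,y)$. Write $\kappa_n\to\kappa$ for the corresponding values. There are three cases.

- Suppose $y$ has finite level $l$. For large $n$, the point $y_n$ has level $l$, and $l<\kappa_n$ is equivalent to $l<\kappa$. So the values of $r$ converge to $r(\mu,g,y)$.
- Suppose $y=\infty$ and $\kappa$ is finite. For large $n$, we have $\kappa_n=\kappa$ and $y_n$ has level at least $\kappa$. So the values of $r$ are eventually $\infty$.
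- Suppose $y=\infty$ and $\kappa=\infty$. Then $\mu=\lambda$ and $(\mu,g)$ is split. By (b) and (a), almost all $y_n$ lie on the $\lambda$-spine, so $y_n\to\infty$ in $Y_\lambda$. The $n$th value of $r$ is $y_n$ or $\infty$, so these values also converge to $\infty$.

Thus $Y_\lambda$ is a retract of $GZ$, and hence of $FZ$. ∎

## 7. Positive operations

A *represented set* is a set with a partial surjection from $\mathbb B$. An element $s\in\mathbb B$ *realizes* a map $f$ if $s\cdot t$ names $f(x)$ whenever $t$ names $x$. Let **Rep** be the category of represented sets and realizable maps. We identify each point with its set of names, so that **Rep** is small. It is cartesian closed, with functions named by their realizers. We use one more standard fact [14, 15].

**(F4)** The admissibly represented qcb₀ spaces form a full, isomorphism-closed subcategory of **Rep** that is equivalent to **Q**. It is closed under finite sums, finite products, exponentials, and subsets with inherited names.

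Let $\Phi$ be a functor on **Rep** of finitely many variables, each of either variance. Call $\Phi$ *realizable* if there is one partial continuous map $\varphi$, the same for all objects, such that $\varphi(s_1,\dots,s_k)$ realizes $\Phi(f_1,\dots,f_k)$ whenever each $s_i$ realizes $f_i$. Projections, constants, sums, products and exponentials are realizable by (F3). Realizable functors are closed under composition.

The next lemma is the standard impredicative construction (compare [10, 11]). We include a proof in order to track parameters.

**Lemma 7.1.** Let $\Phi(X,\vec Y)$ be realizable and covariant in $X$. Then $\Phi(-,\vec Y)$ has an initial algebra and a final coalgebra in **Rep**, and both are realizable functors of $\vec Y$.

*Proof.* Fix $\vec Y$ and omit it from the notation. The resulting map $\varphi$ does not depend on $\vec Y$.

*Initial algebra.* Consider families $x=(x_A)$, indexed by all algebras $(A,a)$, such that $x_A\in A$ and $h(x_A)=x_B$ for every homomorphism $h:A\to B$. Say that $t$ names $x$ if $t\cdot s$ names $x_A$ for every algebra $(A,a)$ and every realizer $s$ of $a$. A name determines its family. Let $I$ be the represented set of families that have a name.

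If $s$ realizes $a$, the projection $\pi_A:I\to A$ is realized by $e(s)=\lambda t.\,t\cdot s$. For $u\in\Phi I$, put
$$\iota(u)_A=a(\Phi\pi_A(u)).$$
This family is compatible with homomorphisms. If $v$ names $u$, it has the name $\lambda s.\,s\cdot(\varphi(e(s))\cdot v)$. So $\iota:\Phi I\to I$ is realizable, and each $\pi_A$ is a homomorphism.

Compatibility gives $\pi_A\pi_I=\pi_A$ for all $A$, hence $\pi_I=\mathrm{id}$. Any homomorphism $h:I\to A$ therefore satisfies $h=h\pi_I=\pi_A$.

*Final coalgebra.* Take the disjoint union of the carriers of all coalgebras $(X,c)$. Give $x\in X$ the names $\langle s,t\rangle$, where $s$ realizes $c$ and $t$ names $x$. Let $T$ be the quotient that identifies points sharing a name, and identifies each point with its images under homomorphisms. Name each class by all names of its members.

If $s$ realizes $c$, the canonical map $q_X:X\to T$ is realized by $e'(s)=\lambda t.\langle s,t\rangle$. Put
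$$\tau(q_Xx)=\Phi q_X(cx).$$
The right side is invariant under homomorphisms. It has the name $\varphi(e'(s))\cdot(s\cdot t)$, which depends only on $\langle s,t\rangle$. So $\tau$ is well defined and realizable, and each $q_X$ is a homomorphism.

It follows that $q_Tq_X=q_X$ for all $X$, so $q_T=\mathrm{id}$. Any homomorphism $h:X\to T$ therefore satisfies $h=q_Th=q_X$.

*Parameters.* The realizers of $\iota$ and $\tau$ found above do not depend on $\vec Y$. Let $\vec f:\vec Y\to\vec Y'$ be a morphism of parameters. The induced map of initial algebras is the projection to the algebra $\iota'\circ\Phi(\mathrm{id},\vec f)$. The induced map of final coalgebras is the canonical map from the coalgebra $\Phi(\mathrm{id},\vec f)\circ\tau$. Realizers of these two structure maps depend continuously on realizers of $\vec f$. Applying $e$ and $e'$ completes the proof. ∎

We now recall Schröder's reflection. Let $\mathbb S$ be Sierpiński space, admissibly represented. For $X\in\mathbf{Rep}$, let $RX$ be the image of the evaluation map $\eta_X:X\to\mathbb S^{(\mathbb S^X)}$, with inherited names. Then $R$ is a realizable functor and $\eta:\mathrm{id}\to R$ is natural.

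**Lemma 7.2.** Every $RX$ is admissible. If $X$ is admissible, then $\eta_X:X\to RX$ is an isomorphism.

*Proof.* Let $Z$ be a represented set with set of names $A\subseteq\mathbb B$. The identity representation of $A$ is admissible, and $\mathbb S^Z$ is a subset of $\mathbb S^A$ with inherited names. So $\mathbb S^Z$ is admissible by (F4). Taking $Z=\mathbb S^X$ and passing to a subset shows that $RX$ is admissible.

Suppose $X$ is admissible. The characteristic function of every open set belongs to $\mathbb S^X$. Evaluating at these functions shows that $\eta_X$ is injective and reflects convergence. It is therefore a homeomorphism onto $RX$, and an isomorphism by (F4). ∎

*Proof of Theorem A(1).* Consider expressions in which each free variable occurs with only one sign. Subexpressions inherit this property. We show by structural induction that each such expression is interpreted by the restriction to **Q** of a realizable functor that preserves admissibility.

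Only the binders need an argument. Let $\Phi(X,\vec Y)$ interpret the body, and put
$$\Psi(X,\vec Y)=\Phi(RX,\vec Y).$$
By Lemma 7.1, the initial algebra and final coalgebra of $\Psi(-,\vec Y)$ exist in **Rep** and are realizable functors of $\vec Y$.

If $\vec Y$ is admissible, every value of $\Psi(-,\vec Y)$ is admissible by Lemma 7.2. By Lambek's lemma, its initial algebra and final coalgebra are then admissible too. On admissible objects, $\Psi$ is naturally isomorphic to $\Phi$. Since **Q** is full in **Rep**, these objects are the initial algebra and final coalgebra of $\Phi(-,\vec Y)$ in **Q**.

This completes the induction. Applying it to $E$, $\mu X.E$ and $\nu X.E$ proves the theorem. ∎

For example, $X\cong A+((X\Rightarrow B)\Rightarrow B')$ has initial and final solutions for all qcb₀ spaces $A,B,B'$. Positivity cannot be dropped, since Cantor's diagonal argument rules out $X\cong(X\Rightarrow 2)$ for discrete $2$.

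The same proof shows that the functor of Theorem D is not the restriction of any realizable functor, although it is continuous on hom-spaces by Theorem C. So the fixed point theory of realizable functors does not extend to all continuous functors on **Q**.
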